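\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Syntomic regulators via the nodal fiber]{Syntomic regulators of hypergeometric fibrations via the nodal fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Asakura and Miyatani on the syntomic regulator of the curves $y^N=x(1-x)^{N-1}(1-\la x)$. It uses one explicit Frobenius lift, which is defined on the smooth fibers and on the nodal fiber at once.
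\end{abstract}
\maketitle

\section{Introduction}
In \cite{AM1}, Asakura and Miyatani computed the syntomic regulator of a $K_2$-symbol on the {\it hypergeometric fibration}
\[
X_\la:\ y^N=x(1-x)^{N-1}(1-\la x).
\]
Their answer is the value of an overconvergent function of $\la$, whose Taylor series is specified by differential equations and by $p$-adic dilogarithms as initial values. Their proof attaches to the symbol an extension of filtered $F$-isocrystals. It finds the Frobenius matrix from complex periods and Mumford's uniformization of the Jacobian, and it reaches $\la=0$ through the log syntomic cohomology of a regular model. The formalism was developed further in \cite{AM2}, and it underlies the regulator computations in \cite{As}, \cite{AH} and \cite{Ne}. Asakura and Hagihara \cite{AH} also obtain hypergeometric Frobenius matrices in another way, by extending Kedlaya's formula \cite{Ke2} in terms of the $p$-adic gamma function.

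\medskip

The aim of this paper is to prove the main theorem of \cite{AM1} (Theorem \ref{main} below), including the overconvergence, without these tools. From $p$-adic cohomology we take two standard facts about a single smooth curve: the comparison with de Rham cohomology, and the formula for the regulator of a symbol as a cup product (\S\ref{facts}).

We use the coordinates $z=1/x$ and $w=\la x$, in which the fibration becomes
\[
zw=\la,\qquad u^N=-\frac{1-z}{1-w}.
\]
The map $(z,w)\mapsto(z^p,aw^p)$ is a Frobenius lift which is regular at the nodes of the fiber $\la=0$ (\S\ref{model}). The cohomology is the cokernel of the derivation $z\partial_z-w\partial_w$, and the connection is $w\partial_w$. Reduction of poles shows that this cokernel is free over $K[\la,(1-\la)^{-1}]^\dag$, where $\la$ is {\it not} inverted (\S\ref{finite}). This gives the overconvergence, and it allows us to put $\la=0$. The fiber there consists of two rational curves, and a class which is exact on both is determined by the differences of its two primitives at the nodes (\S\ref{nodal}). This one observation gives both the constant in the Frobenius matrix (\S\ref{frob}) and the initial value of the regulator (\S\ref{part2}). The differential equations come from the Leibniz rule (\S\ref{part1}).

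Several ideas are borrowed. The plan of combining a differential equation with a dilogarithm on the degenerate fiber is that of \cite{AM1}. Applying $x\mapsto x^p$ to Euler's integrand goes back to Dwork \cite{Dw}. The estimate in Lemma \ref{reduction} is of the kind used by Kedlaya \cite{Ke1}. For Frobenius structures at a degenerate fiber see Lauder \cite{La}, and for the description of cohomology classes of a semistable curve by local primitives see Coleman and Iovita \cite{CI}. Lemma \ref{steinberg} is an explicit form of the known Steinberg relation for syntomic symbols (cf.\ \cite{Ka}).

\subsection*{Notation.}
Let $p$ be an odd prime, $W=W(\overline{\mathbb F}_p)$, $K=\mathrm{Frac}\,W$, and $\sigma$ the Frobenius of $W$. A {\it Frobenius} on a $W$-algebra is a $\sigma$-linear ring endomorphism lifting the $p$-th power map. For a flat $W$-algebra $A$ with a chosen finite set of generators, $A_{\le m}$ is the $W$-span of the monomials of degree at most $m$. The weak completion $A^\dag$ of \cite{MW} consists of the sums $\sum_{j\ge0}p^jf_j$ in the $p$-adic completion $A^\wedge$ such that $f_j\in A_{\le C(j+1)}$ for some constant $C$. We put $A_K^\dag=A^\dag\otimes_WK$. For a derivation $\partial$ we write $\partial\log f=\partial f/f$.

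\section{Symbols and the $p$-adic dilogarithm}
Given a Frobenius $\vp$ on $A^\dag$ or $A^\wedge$ and a unit $f$, put
\begin{equation}\label{ell}
\ell(f):=-p^{-1}\log\bigl(\vp(f)/f^p\bigr).
\end{equation}
This lies in the same ring, and $\ell(fg)=\ell(f)+\ell(g)$. On $W^\times$ we write $\log^{(p)}$ for $\ell$. It vanishes on roots of unity.

\subsection{The regulator of a symbol}\label{facts}
Let $X$ be a smooth projective curve over $W$, and let $U=\Spec A$ be the complement of $r\ge1$ disjoint sections. Let $\vp$ be any Frobenius on $A^\dag$. We use the following facts.

\smallskip
{\bf (F1)} (\cite{BC}.) The map $H^1_\dR(U/K)\to\Omega^1_{A_K^\dag}/dA_K^\dag$ is bijective. Thus the target has dimension $2\,\mathrm{genus}(X)+r-1$, and it contains $H^1_\dR(X/K)$ as the space of classes without residues. This subspace is the image of the rigid cohomology of the reduction of $X$, so it is stable under $\vp$.

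\smallskip
{\bf (F2)} (\cite[10.3]{Be1}, \cite[(3.2)]{Be2}.) Suppose that $\xi\in K_2(X)$ restricts to $\{f,g\}$ on $U$, with $f,g\in A^\times$. Then $\reg_\syn(\xi)\in H^2_\syn(X,\Q_p(2))\cong H^1_\dR(X/K)$ is the class of
\begin{equation}\label{symbol}
\ell(g)\frac{df}{f}-p^{-1}\ell(f)\frac{d\vp(g)}{\vp(g)}.
\end{equation}

\begin{rem}
The isomorphism $H^2_\syn\cong H^1_\dR$ involves a choice of sign, which \eqref{symbol} fixes. In \cite[Proposition 6.4]{AM1} this sign is left open. The class evaluated as the regulator in \S7 of that paper is \eqref{symbol}, so our convention is the one in its main theorem. The opposite convention multiplies the regulator by $-1$.
\end{rem}

\subsection{A primitive for the Steinberg symbol}
Let $R$ be $A^\dag$ or $A^\wedge$ for a finitely generated flat $W$-algebra $A$. Suppose that $R$ has a Frobenius $\vp$ and a $W$-derivation $\partial$ with $\partial\vp=p\vp\partial$. Then
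\begin{equation}\label{dell}
\partial\ell(f)=(1-\vp)\,\partial\log f.
\end{equation}
Following \eqref{symbol}, we define a bimultiplicative pairing on $R^\times$ by
\[
[f,g]_\partial:=\ell(g)\,\partial\log f-\ell(f)\,\vp(\partial\log g).
\]

The $p$-adic polylogarithm $\ln_r^{(p)}(T)=\sum_{k\ge1,\,p\nmid k}T^k/k^r$ lies in $\Z_p[T,(1-T)^{-1}]^\wedge$, since its coefficients modulo $p^j$ have period $p^j$. Put $l_k(T)=(T\frac d{dT})^k\frac{T}{1-T}$. Comparing power series, we have
\begin{gather*}
\ln_1^{(p)}(T)=p^{-1}\log\frac{1-T^p}{(1-T)^p},\\
T\frac d{dT}\ln_2^{(p)}(T)=\ln_1^{(p)}(T),\qquad
T\frac d{dT}\ln_1^{(p)}(T)=l_0(T)-l_0(T^p).
\end{gather*}

\begin{lem}\label{steinberg}
Let $R=A^\wedge$ and $v,1-v\in R^\times$. Then $[1-v,v]_\partial=\partial G$ for some $G\in\ln_2^{(p)}(v)+\ell(v)R$.
\end{lem}
\begin{proof}
Put $L=\ell(v)$ and $t=\partial\log v$, so that $\vp(v)=v^p\exp(-pL)$ and $\vp(t)=t-\partial L$. As $p$ is odd, the series
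\[
S_r:=p^{-r}\sum_{k\ge r}l_{k-r}(v^p)\frac{(-pL)^k}{k!}\qquad(r=1,2)
\]
converge to elements of $LR$. Taylor's formula gives $pS_1=\log\frac{1-v^p}{1-\vp(v)}$, and hence $\ell(1-v)=S_1-\ln_1^{(p)}(v)$. Termwise differentiation gives $\partial S_2=S_1\vp(t)+L\,l_0(v^p)\,t$. Therefore $G:=\ln_2^{(p)}(v)-L\ln_1^{(p)}(v)-S_2$ satisfies
\[
\partial G=\bigl(\ln_1^{(p)}(v)-S_1\bigr)\vp(t)-L\,l_0(v)\,t=[1-v,v]_\partial.\qedhere
\]
\end{proof}

\section{Syntomic regulators of the hypergeometric fibration}
\subsection{The curves $y^N=x(1-x)^{N-1}(1-\la x)$}
Let $N\ge2$ and $p\equiv1\bmod N$, and let $\mu_N\subset\Z_p^\times$ be the group of $N$-th roots of unity. Throughout, $n$ runs over $1,\dots,N-1$, and $\mu,\nu$ run over the $N$-th roots of $-1$ in $W$. For $\alpha\in W$ with $\alpha\not\equiv0,1\bmod p$, let $X_\alpha$ be the smooth projective model over $W$ of the curve with $\la=\alpha$. Put
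\[
\omega_n:=\frac{(1-x)^{n-1}dx}{y^n},\qquad\eta_n:=\frac{x}{1-\la x}\,\omega_n.
\]
For distinct $\zeta_1,\zeta_2\in\mu_N$ put
\[
h_1:=\frac{y-\zeta_1(1-x)}{y-\zeta_2(1-x)},\qquad
h_2:=\frac{(1-\la)x^2}{(1-x)^2},\qquad
c_n:=\frac{\zeta_1^n-\zeta_2^n}{N}.
\]
The tame symbols of $\{h_1,h_2\}$ are trivial. Indeed $h_2=1$ at the zeros and poles of $h_1$, while $h_1\in\mu_N$ at the zero and the pole of $h_2$, which have order $2N$. We write $\{h_1,h_2\}|_{\la=\alpha}$ for any element of $K_2(X_\alpha)$ extending this symbol.

\subsection{Main Theorem}
Let $B=W[\la,(1-\la)^{-1}]$, and regard $B_K^\dag$ as a subring of $K[[\la]]$. Fix $a\in1+pW$, and extend $\sigma$ to both rings by $\la^\sigma=a\la^p$. We call $\alpha\in W$ {\it admissible} if $\alpha\not\equiv0,1\bmod p$ and $\alpha^\sigma=a\alpha^p$. Put
\begin{gather*}
F_n:={}_2F_1\Bigl(\frac nN,1-\frac nN,1;\la\Bigr),\qquad
q_n:=\frac1{(1-\la)F_n^2},\qquad g_n:=\frac{\la F_n}{1-\la},\\
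e_n:=(-1)^{(p-1)n/N},\qquad
\kappa_n^{(p)}:=2\sum_{\ve\in\mu_N\setminus\{1\}}(1-\ve^{-n})\log^{(p)}(1-\ve).
\end{gather*}
Write $\delta=\la\frac d{d\la}$. Define $\wt\tau_n$ by $\delta\wt\tau_n=1-q_n$ and $\wt\tau_n(0)=0$, and put
\[
\tau_n^{(\sigma)}:=p^{-1}\log a+\kappa_n^{(p)}+\wt\tau_n-p^{-1}\wt\tau_n^{\,\sigma}.
\]
Let $E_1^{(n)},E_2^{(n)}\in K[[\la]]$ be the solutions of
\begin{gather}
\delta E_1^{(n)}=g_n-e_ng_n^\sigma,\qquad
\delta E_2^{(n)}=q_nE_1^{(n)}+e_n\tau_n^{(\sigma)}g_n^\sigma,\label{ode}\\
E_1^{(n)}(0)=0,\qquad E_2^{(n)}(0)=2N\sum_\nu\nu^{-n}\ln_2^{(p)}(\nu).\label{init}
\end{gather}
The equations \eqref{ode} are those of \cite[\S3.2]{AM1} multiplied by $\la$. Finally put
\[
\ve_1^{(n)}:=F_n^{-1}E_1^{(n)}+(\la-\la^2)F_n'E_2^{(n)},\qquad
\ve_2^{(n)}:=-\frac nN(\la-\la^2)F_nE_2^{(n)}.
\]

\begin{thm}[{\cite[Theorem 3.1]{AM1}}]\label{main}
All the series $\ve_i^{(n)}$ belong to $B_K^\dag=K[\la,(1-\la)^{-1}]^\dag$. For every admissible $\alpha$, the following holds in $H^1_\dR(X_\alpha/K)$:
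\[
\reg_\syn(\{h_1,h_2\}|_{\la=\alpha})=\sum_{n=1}^{N-1}\frac{\zeta_1^n-\zeta_2^n}{N}
\bigl(\ve_1^{(n)}(\alpha)\,\omega_n+\ve_2^{(n)}(\alpha)\,\eta_n\bigr).
\]
\end{thm}

\subsection{An affine model containing the nodes}\label{model}
Put $z=1/x$, $w=\la x$ and $u=(1-x)/y$. Let $\Delta=(1-z)(1-w)(1-zw)(2-z-w)$, and from now on let
\[
A:=W[z,w,\Delta^{-1}][u]\Big/\Bigl(u^N+\frac{1-z}{1-w}\Bigr).
\]
This ring is \'etale over $W[z,w]$, and it is a $B$-algebra by $\la=zw$. We have
\[
w=1+(1-z)u^{-N},\qquad1-u^N=\frac{2-z-w}{1-w},\qquad1-\la=(1-w)(z-u^N).
\]
Hence $A$ is a localization of $W[z,u]$, and with $s:=2z-1-u^N$ it has the second presentation
\begin{equation}\label{hyp}
A=B[u^{\pm1},(1-u^N)^{-1},s]/(s^2-D),\qquad D:=(1+u^N)^2-4\la u^N.
\end{equation}
For $\la=\alpha\not\equiv0,1$, the polynomial $D$ is separable modulo $p$. So $X_\alpha$ is the double cover $s^2=D$ of the $u$-line, of genus $N-1$. The spectrum of $A_\alpha:=A/(\la-\alpha)$ is the complement of the $2N+4$ disjoint sections above $u\in\{0,\infty\}\cup\mu_N$. The functions
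\[
h_1=\frac{1-\zeta_1u}{1-\zeta_2u},\qquad h_2=\frac{1-\la}{(1-z)^2}
\]
are units of $A$.

Define a Frobenius $\vp$ on $A^\dag$ by
\begin{equation}\label{lift}
\vp(z)=z^p,\quad\vp(w)=aw^p,\quad
\vp(u)=u^p\left(\frac{(1-z^p)(1-w)^p}{(1-z)^p(1-aw^p)}\right)^{1/N},
\end{equation}
where the root is the binomial series on $1+pA^\dag$. It extends $\sigma$ on $B^\dag$, and it induces a Frobenius on $A_\alpha^\dag$ for each admissible $\alpha$.

The commuting derivations $\delta_z=z\partial_z$ and $\delta_w=w\partial_w$ extend to $A^\dag$. Put
\[
\partial:=\delta_z-\delta_w,\qquad\delta:=\delta_w.
\]
Then $\partial$ is $B^\dag$-linear, and $\delta$ extends $\la\frac d{d\la}$. We have $\partial\vp=p\vp\partial$ and $\delta\vp=p\vp\delta$, since by \'etaleness it is enough to check this on $z$ and $w$.

We identify a function $f$ with the relative form $f\,dz/z$. Then the relative differential $df$ is $\partial f$, pull-back of forms by $\vp$ is $p\vp$, and the form \eqref{symbol} is $[f,g]_\partial$. Differentiating the equation of $A$ gives
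\begin{equation}\label{du}
\delta_z\log u=\frac{-z}{N(1-z)},\quad\delta_w\log u=\frac{w}{N(1-w)},\quad
\partial u=\frac{-us}{N(1-z)}.
\end{equation}
In particular $du/s$ is a unit of $A$. We also find
\begin{gather}
\omega_n=\frac{u^n}{1-z}=-Nu^{n-1}\frac{du}s,\label{omega}\\
\theta_n:=(1-\la)\,\delta\omega_n=\frac nN(\la-\la^2)\eta_n=\frac n{2N}(s+2\la-1-u^N)\,\omega_n.\label{theta}
\end{gather}

\section{Cohomology of the affine model}
Put $H:=A_K^\dag/\partial A_K^\dag$. This is a $B_K^\dag$-module on which $\delta$ and $\vp$ act. For admissible $\alpha$ it surjects, compatibly with $\vp$, onto the space $H_\alpha:=A_{\alpha,K}^\dag/\partial A_{\alpha,K}^\dag$ of (F1).

\subsection{A basis of $H$}\label{finite}
\begin{lem}\label{reduction}
The module $H$ is generated by the $4N+1$ forms
\[
\frac{u^kdu}s\quad(0\le k\le2N-2),\qquad
\frac{du}{(u-c)s},\quad\frac{du}{u-c}\quad(c\in\{0\}\cup\mu_N).
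\]
\end{lem}
\begin{proof}
Call these forms $\gamma_i$. Take $\la,(1-\la)^{-1}$ as generators of $B$, and add $u,(u-c)^{-1},s$ for $A$. We claim that there is an integer $C$ such that, for all $m\ge1$ and $f\in A_{\le m}$,
\begin{equation}\label{bound}
\mathrm{lcm}(1,\dots,Cm)\,f\frac{du}s=dg+\sum_i\beta_i\gamma_i
\quad\text{with }g\in A_{\le Cm},\ \beta_i\in B_{\le Cm}.
\end{equation}
Granting this, apply it to each $f_j$ in an element $\sum p^jf_j$ of $A^\dag$. The degrees are $O(j)$ and the denominators have valuation $O(\log j)$. So the resulting sums converge in $A_K^\dag$ and $B_K^\dag$, and the lemma follows.

To prove the claim we first use $s^2=D$ and partial fractions. This multiplies degrees by at most a constant. It introduces no denominators, because the points $c$ are distinct modulo $p$. We are left with $Q\,du$ and $Q\,du/s$, where $Q=(u-c)^{-m}$ or $u^m$. The form $Q\,du$ is one of the $\gamma_i$ or can be integrated directly. For $Q\,du/s$ we use
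\[
d(Ps)=\bigl(P'D+\tfrac12PD'\bigr)\frac{du}s,
\]
where the prime denotes $d/du$.

Let $Q=t^{-m}$ with $t=u-c$. The value $D(c)$ is $1$ or $4(1-\la)$, a unit of $B$. Put $r=(D/D(c))^{1/2}\in1+tB[[t]]$. Let $I$ be the termwise integral of the part of $Q/(D(c)r)$ of degree $\le-2$ in $t$, and let $P$ be the polar part of $I/r$. Then $Pr-I$ has no pole, so
\[
P'D+\tfrac12PD'=D(c)\,r\,(Pr)'=Q+O(t^{-1}).
\]
The left side is a Laurent polynomial in $t$ of degree at most $2N-2$. Hence $Q\,du/s-d(Ps)$ is a combination of the $\gamma_i$.

Let $Q=u^m$. Put $r=D^{1/2}\in u^N(1+u^{-1}B[[u^{-1}]])$. Let $I$ be the termwise integral of the polynomial part of $Q/r$, and let $P$ be the polynomial part of $I/r$. Then $Pr=I+O(u^{N-1})$ at infinity. So the polynomial $P'D+\frac12PD'=r(Pr)'$ equals $Q+O(u^{2N-2})$, and the same conclusion holds.

In both cases the binomial series shows that the $k$-th coefficient of $r^{\pm1}$ after the leading one lies in $B_{\le2k}$. Only $O(m)$ coefficients are used. The only denominators arise in the single integration, and they are integers at most $m+1$. This proves \eqref{bound}.
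\end{proof}

\begin{prop}\label{free}
The classes $\omega_n,\theta_n$ are a basis of a free submodule $M\subset H$. A class lies in $M$ if and only if its image in $H_\alpha$ lies in $H^1_\dR(X_\alpha/K)$ for every admissible $\alpha$. In particular $\vp(M)\subset M$.
\end{prop}
\begin{proof}
Every residue class other than $0,1$ contains an admissible point, namely the fixed point of the contraction $\alpha\mapsto\sigma^{-1}(a\alpha^p)$. A nonzero element of $B_K^\dag$, scaled by a power of $p$, reduces to a nonzero rational function. So it cannot vanish at all admissible points.

By (F1) we have $\dim H_\alpha=2(N-1)+(2N+4)-1=4N+1$. Hence the $\gamma_i$ are a basis of each $H_\alpha$, and therefore of $H$. Consider the $2N-2$ forms $u^{n-1}du/s$ and $u^{N+n-1}du/s$ among them. Their poles lie above $u=\infty$, where $1/s$ is a series in $u^{-N}$, so they have no residues. Thus they are a basis of $H^1_\dR(X_\alpha/K)$. Since $s\omega_n$ is exact, \eqref{omega} and \eqref{theta} show that $\omega_n,\theta_n$ are another basis of their span in $H$. The criterion follows by applying the first paragraph to the remaining coordinates of a class. The last assertion then follows from (F1).
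\end{proof}

\subsection{The connection}
Put $b=n/N$. By \eqref{du} and \eqref{omega} we have $\delta_z\omega_n=(1-b)\frac z{1-z}\omega_n$ and $\delta_w\omega_n=b\frac w{1-w}\omega_n$. Hence
\[
\delta_z\delta_w\omega_n=\la(\delta_z+1-b)(\delta_w+b)\omega_n.
\]
On $H$ both $\delta_z$ and $\delta_w$ act as $\delta$, so this becomes
\[
\delta\theta_n=\delta\bigl((1-\la)\delta\omega_n\bigr)=b(1-b)\la\,\omega_n,
\]
which is the hypergeometric equation satisfied by $F_n$. Thus $\delta$ preserves $M$, and both $\delta$ and $\vp$ extend to $\wh M:=K[[\la]]\otimes_{B_K^\dag}M$. In the basis
\[
\wt\omega_n:=F_n^{-1}\omega_n,\qquad\wt\eta_n:=(1-\la)(\delta F_n)\,\omega_n-F_n\theta_n
\]
of $\wh M$ we obtain
\begin{equation}\label{gm}
\delta\wt\omega_n=-q_n\wt\eta_n,\qquad\delta\wt\eta_n=0.
\end{equation}
Note that $\wt\omega_n\equiv\omega_n$ and $\wt\eta_n\equiv-\theta_n$ modulo $\la\wh M$.

\begin{lem}\label{unique}
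The operator $\delta$ is injective on $\la\wh M$.
\end{lem}
\begin{proof}
Suppose that $\delta$ kills $\sum_n(x_n\wt\omega_n+y_n\wt\eta_n)$, where $x_n,y_n\in\la K[[\la]]$. Then $\delta x_n=0$ and $\delta y_n=q_nx_n$ by \eqref{gm}. Hence $x_n=y_n=0$.
\end{proof}

\subsection{The nodal fiber}\label{nodal}
The two components of the fiber $\la=0$ give rings $R_1=(A/wA)^\wedge$ and $R_2=(A/zA)^\wedge$, on which $\vp$ and $\partial$ act. Each is the domain $W[u^{\pm1},(1-u^N)^{-1}]^\wedge$. By \S\ref{model} we have
\begin{equation}\label{table}
\begin{array}{lllll}
R_1:&z=1+u^N,&N\partial u=u^{1-N}(1+u^N),&\omega_n=-u^{n-N},&\theta_n=0,\\[3pt]
R_2:&w=1+u^{-N},&N\partial u=u(1+u^N),&\omega_n=u^n,&\theta_n=-\partial u^n.
\end{array}
\end{equation}
The nodes are the points $u=\nu$, and we write $G(\nu)$ for the value of $G\in R_i[1/p]$ there. Evaluation at a node carries $\vp$ to $\sigma$ by \eqref{lift}, and it kills the image of $\partial$ by \eqref{table}. The kernel of $\partial$ on $R_i[1/p]$ is $K$, since $R_i$ embeds in $W[[u-\nu]]$.

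\begin{lem}\label{jump}
Suppose that the class of $f\in A_K^\dag$ lies in $M$, and that $f$ restricts to $\partial G_i$ with $G_i\in R_i[1/p]$ for $i=1,2$. Then
\[
f\equiv\sum_nj_n\wt\eta_n\pmod{\la\wh M},\qquad
j_n:=\frac1N\sum_\nu\nu^{-n}\bigl(G_2(\nu)-G_1(\nu)\bigr).
\]
\end{lem}
\begin{proof}
Write $f=\sum_n(x_n\omega_n-y_n\theta_n)+\partial g$ with $x_n,y_n\in B_K^\dag$ and $g\in A_K^\dag$. Evaluation at the nodes gives $\sum_nx_n(0)\nu^n=0$ for all $\nu$. Since $\sum_\nu\nu^k=0$ for $0<|k|<N$, we get $x_n(0)=0$. By \eqref{table}, $G_1-g$ is then constant on the first component, and $G_2-g-\sum_ny_n(0)u^n$ is constant on the second. The two restrictions of $g$ agree at the nodes. Hence
\[
G_2(\nu)-G_1(\nu)=\text{constant}+\sum_ny_n(0)\nu^n,
\]
and so $y_n(0)=j_n$.
\end{proof}

\section{Frobenius on $\wh M$}\label{frob}
The next result is \cite[Theorem 5.4]{AM1}, where the operator is $p\vp$.

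\begin{prop}\label{frobprop}
We have $\vp(\wt\omega_n)=e_n(\wt\omega_n-\tau_n^{(\sigma)}\wt\eta_n)$ and $p\vp(\wt\eta_n)=e_n\wt\eta_n$.
\end{prop}
\begin{proof}
We first prove the formula for $\wt\omega_n$ modulo $\la$, by applying Lemma \ref{jump} to $\omega_n-e_n\vp(\omega_n)$.

In $R_1$ put $f_\mu=1-u/\mu$. These elements are pairwise comaximal and their product is $z$, so $\prod\vp(f_\mu)=\prod f_\mu^p$. For $\nu\ne\mu$ the elements $f_\mu^p$ and $\vp(f_\nu)$ are comaximal, because they are so modulo $p$. Hence $f_\mu^p$ divides $\vp(f_\mu)$. The quotient lies in $1+pR_1$, as $R_1/pR_1$ is a domain. Thus \eqref{ell} defines $\ell(f_\mu)\in R_1$ although $f_\mu$ is not a unit, and
\[
\sum_\mu\ell(f_\mu)=\ell(z)=0.
\]
Also $\partial\log f_\mu\in R_1$ by \eqref{table}, and \eqref{dell} holds for $f_\mu$.

The identity $\sum_\mu\mu^n/(u-\mu)=-Nu^{n-1}/(1+u^N)$ and \eqref{table} give $\omega_n=\sum_\mu\mu^n\partial\log f_\mu$ in $R_1$. Since $\sigma(\mu^n)=e_n\mu^n$, it follows from \eqref{dell} that
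\[
\omega_n-e_n\vp(\omega_n)=\partial G_1,\qquad G_1:=\sum_\mu\mu^n\ell(f_\mu).
\]
To evaluate $G_1$ at $\nu$, we eliminate $\ell(f_\nu)$ by the relation above. This gives
\[
G_1(\nu)=\sum_{\mu\ne\nu}(\mu^n-\nu^n)\log^{(p)}(1-\nu/\mu)=-\tfrac12\nu^n\kappa_n^{(p)}.
\]

In $R_2$ the same argument applies to $f_\mu=1-\mu/u$, whose product is $w$. Now $\sum_\mu\ell(f_\mu)=\ell(w)=-p^{-1}\log a$ and $\omega_n=-\sum_\mu\mu^n\partial\log f_\mu$, so the primitive is $G_2:=-\sum_\mu\mu^n\ell(f_\mu)$. Since $1-\mu/\nu$ is $1-\nu/\mu$ times a root of unity, we get
\[
G_2(\nu)=\nu^n\bigl(p^{-1}\log a+\tfrac12\kappa_n^{(p)}\bigr).
\]
Therefore $G_2(\nu)-G_1(\nu)=\nu^n\tau_n^{(\sigma)}(0)$, and Lemma \ref{jump} shows that
\[
m:=\vp(\wt\omega_n)-e_n(\wt\omega_n-\tau_n^{(\sigma)}\wt\eta_n)\in\la\wh M.
\]

Put $m':=p\vp(\wt\eta_n)-e_n\wt\eta_n$. From \eqref{gm}, $\delta\vp=p\vp\delta$ and $\delta\tau_n^{(\sigma)}=q_n^\sigma-q_n$ we obtain
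\[
\delta m=-q_n^\sigma m',\qquad\delta m'=0.
\]
As $q_n^\sigma$ is a unit, the first equation gives $m'\in\la\wh M$. Lemma \ref{unique} now gives $m'=0$, and then $m=0$.
\end{proof}

\section{Proof of Main Theorem: the differential equation}\label{part1}
Put $\rho:=[h_1,h_2]_\partial\in A^\dag$. By (F2), its image in $H_\alpha$ is $\reg_\syn(\{h_1,h_2\}|_{\la=\alpha})$ for every admissible $\alpha$. So its class lies in $M$ by Proposition \ref{free}. We shall show that this class equals
\[
\mathbf E:=\sum_nc_n\bigl(E_1^{(n)}\wt\omega_n+E_2^{(n)}\wt\eta_n\bigr)\in\wh M.
\]
In this section we check that $\delta\rho=\delta\mathbf E$.

The Leibniz rule and \eqref{dell}, applied to $\partial$ and to $\delta$, give
\[
\delta[h_1,h_2]_\partial-\partial[h_1,h_2]_\delta=(1-\vp)J,
\]
where
\begin{align*}
J&:=\partial\log h_1\cdot\delta\log h_2-\delta\log h_1\cdot\partial\log h_2\\
&\phantom{:}=\delta_z\log h_1\cdot\delta_w\log h_2-\delta_w\log h_1\cdot\delta_z\log h_2.
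\end{align*}
We have $u\frac d{du}\log h_1=-N(1-u^N)^{-1}\sum_nc_nu^n$. Hence, by \eqref{du},
\begin{align*}
J&=\frac{\sum_nc_nu^n}{1-u^N}\left[\frac{z}{1-z}\cdot\frac{-\la}{1-\la}
+\frac w{1-w}\Bigl(\frac{2z}{1-z}-\frac\la{1-\la}\Bigr)\right]\\
&=\frac{\sum_nc_nu^n}{1-u^N}\cdot\frac{\la\,(2-z-w)}{(1-\la)(1-z)(1-w)}
=\frac\la{1-\la}\sum_nc_n\omega_n.
\end{align*}
Thus $J=\sum_nc_ng_n\wt\omega_n$ in $\wh M$, and Proposition \ref{frobprop} yields
\[
\delta\rho=(1-\vp)J=\sum_nc_n\Bigl((g_n-e_ng_n^\sigma)\,\wt\omega_n+e_n\tau_n^{(\sigma)}g_n^\sigma\,\wt\eta_n\Bigr).
\]
By \eqref{ode} and \eqref{gm}, the right side is $\delta\mathbf E$.

\section{Proof of Main Theorem: the initial value}\label{part2}
We apply Lemma \ref{jump} to $\rho$. In $R_2$ we have $h_2=1$, so $\rho=0$ and we take $G_2=0$. In $R_1$ we have $h_2=(\zeta_1u)^{-2N}=(\zeta_2u)^{-2N}$, so
\[
\rho=-2N\bigl([1-\zeta_1u,\zeta_1u]_\partial-[1-\zeta_2u,\zeta_2u]_\partial\bigr).
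\]
The function $\ell(\zeta_iu)$ takes the value $\log^{(p)}(\zeta_i\nu)=0$ at each node. Hence Lemma \ref{steinberg} provides a primitive $G_1$ of $\rho$ with
\[
G_1(\nu)=-2N\bigl(\ln_2^{(p)}(\zeta_1\nu)-\ln_2^{(p)}(\zeta_2\nu)\bigr).
\]
Multiplication by $\zeta_i$ permutes the $\nu$, so the numbers $j_n$ of Lemma \ref{jump} are
\[
j_n=2(\zeta_1^n-\zeta_2^n)\sum_\nu\nu^{-n}\ln_2^{(p)}(\nu)=c_nE_2^{(n)}(0).
\]
By \eqref{init} this means $\rho\equiv\mathbf E$ modulo $\la\wh M$. Together with \S\ref{part1} and Lemma \ref{unique}, it gives
\begin{equation}\label{final}
\rho=\mathbf E=\sum_nc_n\bigl(\ve_1^{(n)}\omega_n-F_nE_2^{(n)}\theta_n\bigr).
\end{equation}

Since $\rho\in M$, the coefficients $c_n\ve_1^{(n)}$ and $c_nF_nE_2^{(n)}$ lie in $B_K^\dag$. The series $E_i^{(n)}$ do not depend on $\zeta_1,\zeta_2$, and every $c_n$ is nonzero when $\zeta_1$ is primitive and $\zeta_2=1$. Hence $\ve_1^{(n)}$, $F_nE_2^{(n)}$ and $\ve_2^{(n)}$ lie in $B_K^\dag$ for all $n$. Finally, for arbitrary $\zeta_1\neq\zeta_2$, specialize \eqref{final} at an admissible $\alpha$ and substitute $\theta_n=\frac nN(\alpha-\alpha^2)\eta_n$. The result is the formula of Theorem \ref{main}.\qed

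\begin{thebibliography}{AM2}
\bibitem[As]{As} M. Asakura, {\it New $p$-adic hypergeometric functions and syntomic regulators}, arXiv:1811.03770.
\bibitem[AH]{AH} M. Asakura and K. Hagihara, {\it Frobenius structure on hypergeometric equations, $p$-adic polygamma values and $p$-adic $L$-values}, arXiv:2307.08940.
\bibitem[AM1]{AM1} M. Asakura and K. Miyatani, {\it $F$-isocrystal and syntomic regulators via hypergeometric functions}, arXiv:1711.08854.
\bibitem[AM2]{AM2} M. Asakura and K. Miyatani, {\it Milnor $K$-theory, $F$-isocrystals and syntomic regulators}, arXiv:2007.14255.
\bibitem[BC]{BC} F. Baldassarri and B. Chiarellotto, {\it Algebraic versus rigid cohomology with logarithmic coefficients}, in: Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 11--50.
\bibitem[Be1]{Be1} A. Besser, {\it Syntomic regulators and $p$-adic integration I: rigid syntomic regulators}, Israel J. Math. {\bf120} (2000), 291--334.
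\bibitem[Be2]{Be2} A. Besser, {\it Syntomic regulators and $p$-adic integration II: $K_2$ of curves}, Israel J. Math. {\bf120} (2000), 335--359.
\bibitem[CI]{CI} R. Coleman and A. Iovita, {\it The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. {\bf97} (1999), 171--215.
\bibitem[Dw]{Dw} B. Dwork, {\it Lectures on $p$-adic differential equations}, Springer, 1982.
\bibitem[Ka]{Ka} K. Kato, {\it On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. {\bf10} (1987), 207--251.
\bibitem[Ke1]{Ke1} K. S. Kedlaya, {\it Counting points on hyperelliptic curves using Monsky--Washnitzer cohomology}, J. Ramanujan Math. Soc. {\bf16} (2001), 323--338.
\bibitem[Ke2]{Ke2} K. S. Kedlaya, {\it Frobenius structures on hypergeometric equations}, arXiv:1912.13073.
\bibitem[La]{La} A. G. B. Lauder, {\it Degenerations and limit Frobenius structures in rigid cohomology}, arXiv:0912.5185.
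\bibitem[MW]{MW} P. Monsky and G. Washnitzer, {\it Formal cohomology I}, Ann. of Math. {\bf88} (1968), 181--217.
\bibitem[Ne]{Ne} Y. Nemoto, {\it On the syntomic regulator of the Hesse cubic curves and $p$-adic hypergeometric functions}, arXiv:2609.10340.
\end{thebibliography}
\end{document}
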